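\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rD}{\rho^{D}}
\newcommand{\rDe}{\rho^{D}_{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Effective Drag Between Imperfectly Correlated Inhomogeneous Layers:\\
Exact Results and Decoupling at the Percolation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the exact theory of drag between two-component 2D layers from perfect
to arbitrary interlayer correlation. At the classical metal-insulator transition
(MIT), the weak-drag transresistivity is a linear combination of the two known
values for perfect correlation and anticorrelation, with a single weight
$\theta$. For random mosaics we prove that effective-medium theory gives the
optimal lower bound on $\theta$, and we relate the decrease of $\theta$ under a
small decorrelation to the steepness of the single-layer MIT. Our main result is
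that perfect correlation is a singular case. For a honeycomb mosaic with any
fixed imperfection, the ratio of drag to resistivity at the MIT tends to zero as
the contrast grows, to all orders in the local drag. For perfectly correlated
layers this ratio does not depend on the contrast. Closed formulas are given for
independent layers and for layers with detuned gates.
\end{abstract}

\maketitle

\noindent{\em Introduction.} A current in one 2D layer induces a voltage in a
second layer nearby~\cite{review}. If the layers consist of macroscopic metallic
and insulating regions, the measured transresistivity $\rDe$ is a nontrivial
average of the local ones. Apalkov and Raikh~\cite{AR} found this average exactly
at the classical MIT by extending Dykhne's duality~\cite{dykhne} to two layers.
They predicted a sharp maximum of drag for identical electron layers and a sharp
minimum for electron-hole layers. Related exact results are known for
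thermoelectric mixtures~\cite{balagurov}, for many coupled fields~\cite{MS}, and
for several currents in a magnetic field~\cite{AAO,grabovsky}.

The closed formulas of these works describe mixtures of {\em two} components. For
a double layer, this means that the pattern in one layer determines the pattern
in the other. Any imperfection produces {\em four} kinds of double-layer regions.
To our knowledge, this case has been treated only in the effective-medium
approximation of Ho {\em et al.}~\cite{ho}. Here we treat it without that
approximation.

Let the active and passive layers, $\alpha=a,p$, have local resistivities
$\rho^\alpha_1$ in the metal ($s_\alpha=+1$) and $\rho^\alpha_2>\rho^\alpha_1$ in
the insulator ($s_\alpha=-1$). The local transresistivity is $\rD_{ij}$ where the
active layer is in state $i$ and the passive layer is in state $j$. The local
equations are
\begin{equation}
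\bm E_a=\rho^a\bm J_a+\rD\bm J_p,\qquad \bm E_p=\rho^p\bm J_p+\rD\bm J_a,\qquad
\nabla\cdot\bm J_\alpha=0,\qquad \nabla\times\bm E_\alpha=0 .
\label{ohm}
\end{equation}
The disorder is statistically homogeneous, ergodic and isotropic; hexagonal
symmetry suffices. Denote by $\rho_0^\alpha$ the effective resistivity of layer
$\alpha$ without drag, and set
\begin{equation}
K(\bm r)=\frac{\rD}{\sqrt{\rho^a\rho^p}},\qquad \kappa=\max|K|<1,\qquad
g=\frac{\rDe}{\sqrt{\rho_0^a\rho_0^p}} .
\end{equation}
At the MIT the statistics is invariant under $(s_a,s_p)\to(-s_a,-s_p)$, and
$\rho_0^\alpha=(\rho_1^\alpha\rho_2^\alpha)^{1/2}$~\cite{dykhne}. We show that,
for {\em any} interlayer correlation with this symmetry,
\begin{equation}
\rDe=\theta\,\rD_++(1-\theta)\,\rD_-+\delta,\qquad
|\delta|\le\frac{\kappa^3}{1-\kappa^2}\sqrt{\rho_0^a\rho_0^p},
\label{main}
\end{equation}
where the number $\theta$ does not depend on the $\rD_{ij}$, and
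\begin{equation}
\rD_+=\frac{\rD_{11}\sqrt{\rho_2^a\rho_2^p}+\rD_{22}\sqrt{\rho_1^a\rho_1^p}}
{\sqrt{\rho_1^a\rho_2^p}+\sqrt{\rho_2^a\rho_1^p}},\qquad
\rD_-=\frac{\rD_{12}\sqrt{\rho_2^a\rho_1^p}+\rD_{21}\sqrt{\rho_1^a\rho_2^p}}
{\sqrt{\rho_1^a\rho_1^p}+\sqrt{\rho_2^a\rho_2^p}} .
\label{pm}
\end{equation}
These are the weak-drag results of Ref.~\cite{AR} for $s_p=s_a$ ($\theta=1$) and
for $s_p=-s_a$ ($\theta=0$).

To be more specific, consider a {\em mosaic}. The plane is divided into bounded
cells, common to both layers, and the pairs $(s_a,s_p)$ in different cells are
independent, with $\av{s_\alpha}=0$ and $\av{s_as_p}=c$. Both layers have the same
contrast, and we write
\begin{equation}
h=\frac{\rho_1^\alpha}{\rho_2^\alpha},\qquad \lambda=\frac{1-\sqrt h}{1+\sqrt h}.
\end{equation}
For every mosaic, $\theta(c)$ is increasing and convex on $0\le c\le1$, and on this
interval
\begin{equation}
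\theta_{\rm EM}\equiv\frac{2\sqrt h\,(1+c)}{2\sqrt h\,(1+c)+(1+h)(1-c)}
\;\le\;\theta\;\le\;\frac{1+c}{2}.
\label{bounds}
\end{equation}
The left side is the value that follows from the effective-medium equations of
Ref.~\cite{ho}. It is the infimum of $\theta$ over all mosaics. There is also an
exact sum rule,
\begin{equation}
\left.\frac{d\theta}{dc}\right|_{c=1}=\frac{1+\lambda^2}{8\lambda}\,\Lambda,\qquad
\Lambda=-\left.\frac{d\ln\rho_0}{dx}\right|_{x=1/2},
\label{sumrule}
\end{equation}
where $\rho_0(x)$ is the resistivity of one layer whose cells are metallic with
probability $x$.

The main message of this paper concerns the limit $h\to0$, which is the
low-temperature limit. At $c=1$ the exact matrix formula of Ref.~\cite{AR} gives
\begin{equation}
g=\tfrac12\left[\sqrt{(1+K_{11})(1+K_{22})}-\sqrt{(1-K_{11})(1-K_{22})}\right]
\label{perfect}
\end{equation}
for every $h$. The drag thus diverges together with the resistivity, and this is
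the origin of the predicted maximum. Now let the cells be regular hexagons. We
prove that for each $0<\mu<3/16$ there are constants $C,\eta>0$, depending only on
$\mu$, such that for all $|c|\le1-h^\mu$
\begin{equation}
|\theta|\le Ch^\eta,\qquad
|g|\le C\kappa h^\eta+\frac{\kappa^{2N+1}}{1-\kappa^2}.
\label{decouple}
\end{equation}
Here $N\ge1$ is the number of integers $n\ge0$ for which
\begin{equation}
b_n\equiv\frac{3\mu}{5}\left[\left(\frac83\right)^{n+1}-1\right]<\frac3{16}.
\label{bn}
\end{equation}
Since $N\to\infty$ as $\mu\to0$, it follows that, to {\em all} orders in the local
drag,
\begin{equation}
\lim_{h\to0}\;\frac{\rDe}{\sqrt{\rho_0^a\rho_0^p}}=0
\qquad\text{for every fixed } |c|<1 \text{ and } \kappa<1 .
\label{limit}
\end{equation}

The reason is that dissipation at the MIT is concentrated on large clusters, and
large critical clusters are rearranged when a tiny fraction of the cells is
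altered. This property of percolation, called noise sensitivity, was discovered by
Benjamini, Kalai and Schramm~\cite{BKS} and made sharp by Garban, Pete and
Schramm~\cite{GPS}. Our task is to pass from their statement about connectivity to
a statement about coupled currents.

\vspace{3mm}

\noindent{\em Derivation.} Brackets denote the average over position and disorder.
We write $(z,w)=\av{z\cdot w}$ and $\|z\|^2=(z,z)$, and $\bm n$ is the unit normal
to the layers. We repeatedly use the standard identity
\begin{equation}
\av{\bm E\cdot\bm J}=\av{\bm E}\cdot\av{\bm J},
\label{hill}
\end{equation}
valid for any curl-free $\bm E$ and divergence-free $\bm J$~\cite{book}.

\smallskip
\noindent{\em A. Expansion in drag.} Let $\bm j_\alpha$ be the current in the
uncoupled layer $\alpha$, with $\av{\bm j_\alpha}=\hat{\bm x}$. The field
$\bm e_\alpha=\rho^\alpha\bm j_\alpha/\rho_0^\alpha$ is curl-free and also has mean
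$\hat{\bm x}$. Let $P_\alpha$ be the orthogonal projector onto the fields
$\sqrt{\rho^\alpha}\,\bm J$ with $\nabla\cdot\bm J=0$ and $\av{\bm J}=0$. Its kernel
consists of the fields $\bm E/\sqrt{\rho^\alpha}$ with $\nabla\times\bm E=0$. Hence
\begin{equation}
y_\alpha\equiv\sqrt{\rho^\alpha/\rho_0^\alpha}\;\bm j_\alpha
=(1-P_\alpha)\sqrt{\rho^\alpha/\rho_0^\alpha}\;\hat{\bm x},\qquad \|y_\alpha\|=1 .
\label{y}
\end{equation}
In the coupled system take $\av{\bm J_a}=\hat{\bm x}$ and $\av{\bm J_p}=0$, and put
$Y_\alpha=\sqrt{\rho^\alpha/\rho_0^a}\,\bm J_\alpha$. Equations (\ref{ohm}) become
$Y_a=y_a-P_aKY_p$ and $Y_p=-P_pKY_a$. By Eq.~(\ref{hill}),
$\rDe=\av{\bm E_p\cdot\bm j_p}$, so that $g=(y_p,Y_p+KY_a)=(y_p,KY_a)$. Iteration
gives
\begin{equation}
g=\sum_{n\ge0}t_n,\qquad t_n=(y_p,Kz_n),\qquad z_n=(P_aKP_pK)^ny_a,\qquad
|t_n|\le\kappa^{2n+1}.
\label{series}
\end{equation}
The terms with $n\ge1$ make up the remainder $\delta$ in Eq.~(\ref{main}). The
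term $n=0$ is the usual first-order expression
\begin{equation}
\rDe\simeq\sum_{ij}\rD_{ij}M_{ij},\qquad M_{ij}=\av{\chi_{ij}\,\bm j_a\cdot\bm j_p},
\label{first}
\end{equation}
where $\chi_{ij}$ is the indicator of the regions of type $ij$. None of this
requires self-duality.

\smallskip
\noindent{\em B. Duality.} At the MIT, $\bm n\times\bm e_\alpha$ is the current,
with mean $\hat{\bm y}$, in the layer with interchanged components. Symmetry and
isotropy therefore give
\begin{equation}
M_{22}=\frac{\rho_1^a\rho_1^p}{\rho_0^a\rho_0^p}M_{11},\qquad
M_{21}=\frac{\rho_1^a\rho_2^p}{\rho_0^a\rho_0^p}M_{12}.
\label{dual}
\end{equation}
Let $\chi_\pm=(1\pm s_as_p)/2$ and define
\begin{equation}
\theta=\av{\chi_+\,\bm e_a\cdot\bm j_p}=(\rho_1^aM_{11}+\rho_2^aM_{22})/\rho_0^a .
\label{theta}
\end{equation}
Since $\av{\bm e_a\cdot\bm j_p}=1$, we also have
$1-\theta=(\rho_1^aM_{12}+\rho_2^aM_{21})/\rho_0^a$. These four relations express
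all the $M_{ij}$ through $\theta$. Substituting them into Eq.~(\ref{first}) yields
Eqs.~(\ref{main}) and (\ref{pm}).

\smallskip
\noindent{\em C. Bounds.} In a mosaic $\rho=\rho_0(1-\lambda s)/(1+\lambda s)$ in
each layer. With $\bm F=(\bm j+\bm e)/2$ we have $\bm j=(1+\lambda s)\bm F$ and
$\bm e=(1-\lambda s)\bm F$. Using both $\av{\bm e_a\cdot\bm j_p}=1$ and
$\av{\bm j_a\cdot\bm e_p}=1$, we find
\begin{equation}
\theta=(1-\lambda^2)\av{\chi_+\bm F_a\cdot\bm F_p},\qquad
1-\theta=(1+\lambda^2)\av{\chi_-\bm F_a\cdot\bm F_p}.
\end{equation}
At a given point write $\bm F=\bm u+s\bm v$. Here $s$ is the state of the cell
containing the point, and $\bm u,\bm v$ depend only on the other cells. Setting
$U=\av{\bm u_a\cdot\bm u_p}$ and $V=\av{\bm v_a\cdot\bm v_p}$, we obtain
\begin{equation}
\theta=\tfrac12(1-\lambda^2)(1+c)(U+V),\qquad
1-\theta=\tfrac12(1+\lambda^2)(1-c)(U-V).
\label{UV}
\end{equation}
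Expand $\bm u=\sum_S\bm u_S\prod_{k\in S}s_k$ over finite sets $S$ of cells. (Such
Walsh expansions were applied to random resistances in Ref.~\cite{rossignol}.)
The coefficients are the same in the two layers, so that
$U=\sum_S\av{|\bm u_S|^2}c^{|S|}$, and likewise for $V$. Both are power series in
$c$ with nonnegative coefficients, convergent at $c=1$.

By the first of Eqs.~(\ref{UV}), $\theta(c)$ is also such a series, so it is
increasing and convex on $[0,1]$. Since $\theta(1)=1$, we have
$U+V\le1/(1-\lambda^2)$, which is the upper bound in Eq.~(\ref{bounds}).
Eliminating $U$ from Eqs.~(\ref{UV}) gives the identity
\begin{equation}
\theta=\frac{(1-\lambda^2)(1+c)}{2(1-\lambda^2c)}
+\frac{(1-\lambda^4)(1-c^2)}{2(1-\lambda^2c)}\,V(c).
\end{equation}
The first term equals $\theta_{\rm EM}$, and $V\ge0$ for $c\ge0$. This proves the
lower bound.

To see that it is optimal, we adapt Milton's hierarchical realization of the
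effective medium~\cite{milton85}. Given a mosaic with weight $\theta_m$, form a new
one as follows. The discs of a triangular array, of area fraction $f$, are cells.
The space between them is filled with a scaled-down copy of the old mosaic. As the
scale goes to zero, this background acts as a homogeneous double layer~\cite{book}.
To first order in drag, it has resistivities $\rho_0^\alpha$ and transresistivity
$\theta_m\rD_++(1-\theta_m)\rD_-$. The resulting system is again self-dual, and the
argument of part B gives
\begin{equation}
\theta_{m+1}=A_++(1-A_+-A_-)\,\theta_m ,
\end{equation}
where $A_\pm$ is the contribution of the discs to
$\av{\chi_\pm\bm e_a\cdot\bm j_p}$. As $f\to0$, the current in a disc tends to its
value $(1+\lambda s)\hat{\bm x}$ for an isolated disc. Hence
$A_\pm=\frac12f(1\pm c)(1\mp\lambda^2)+o(f)$. The iteration converges to
$A_+/(A_++A_-)$, which tends to $\theta_{\rm EM}$ as $f\to0$.

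\smallskip
\noindent{\em D. Sum rule.} Let $\bm j^\pm=(1\pm\lambda)(\bm u\pm\bm v)$ be the
current at a point when its own cell is set to $s=\pm1$. The second of
Eqs.~(\ref{UV}) gives
\begin{equation}
\theta'(1)=\frac{1+\lambda^2}{2(1-\lambda^2)}\av{\bm j^+\cdot\bm j^-}.
\label{slope}
\end{equation}
On the other hand, for any two single layers Eq.~(\ref{hill}) implies
$\tilde\rho_0-\rho_0=\av{(\tilde\rho-\rho)\,\tilde{\bm j}\cdot\bm j}$. Obtain the
second layer from the first by making a further fraction $dx$ of the cells
metallic. Then
\begin{equation}
\tilde\rho_0-\rho_0=-(\rho_2-\rho_1)\,\av{\tilde{\bm j}^+\cdot\bm j^-}\,dx .
\end{equation}
The energy estimate
$\rho_1\|\tilde{\bm j}-\bm j\|\le\|(\tilde\rho-\rho)\bm j\|$ shows that
$\tilde{\bm j}\to\bm j$ in mean square as $dx\to0$. The same is true of
$\tilde{\bm j}^+$, since $x\|\tilde{\bm j}^+-\bm j^+\|^2\le\|\tilde{\bm j}-\bm j\|^2$.
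The case $dx<0$ is identical. Thus
$\Lambda=4\lambda\av{\bm j^+\cdot\bm j^-}/(1-\lambda^2)$, and Eq.~(\ref{slope})
becomes Eq.~(\ref{sumrule}).

\smallskip
\noindent{\em E. Decoupling.} We now take hexagonal cells of unit size, so that
each layer is critical site percolation on the triangular lattice. Three known
facts are used.
\begin{itemize}
\item A rectangle of fixed shape and large size is crossed lengthwise by a given
component with probability at least $p_0>0$ (Russo--Seymour--Welsh)~\cite{BR}.
\item Under a product measure, increasing events are positively correlated
(Harris)~\cite{BR}.
\item Fix $\zeta<3/4$ and resample each cell independently with probability
$\epsilon\ge R^{-\zeta}$. For a rectangle of fixed shape and size $R$, the
covariance of the crossing events before and after resampling tends to zero as
$R\to\infty$ [Ref.~\cite{GPS}, Corollaries 1.2 and 8.1 with Eq.~(1.6)].
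\end{itemize}
We work with a periodic sample and let its size go to infinity at fixed $h$. In this
limit the effective coefficients converge to those of the infinite
system~\cite{BP}. So do the $t_n$, which are their Taylor coefficients in the
strength of the drag. All estimates below are uniform in the (large) sample size
and in $|c|\le1-h^\mu$. We call a quantity {\em negligible} if it is $O(h^\eta)$ for
some $\eta>0$. Since $t_n$ is homogeneous in $K$, it suffices to show that $t_n$ is
negligible when $|K|\le1$ and $b_n<3/16$.

A cluster is a maximal connected set of cells of the passive layer in the same
state, either metallic or insulating. Let $\mathcal L_r$ be the union of the
clusters of diameter larger than $r$.

\smallskip
{\em Step 1: small clusters act locally.} There is a projector $\Pi$, acting within
each cluster and depending only on the shape and state of that cluster, such that
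\begin{equation}
\|P_pz-\Pi z\|+|(y_p,z)|\le Cr^2\sqrt h\,\|z\|
\qquad\text{if } z=0 \text{ on } \mathcal L_r .
\label{local}
\end{equation}

To show this, consider a cluster of $m\le Cr^2$ cells and the ring of cells adjacent
to it. The ring is in the opposite state. For a function $\varphi$ with zero mean on
the cluster, $\|\varphi\|_{\rm cl}\le Cm\|\nabla\varphi\|_{\rm cl}$, as one sees by
comparing cell averages along paths of at most $m$ cells. Unions of hexagons have
no point contacts and only finitely many local boundary shapes. Therefore $\varphi$
has an extension $\tilde\varphi$ that vanishes beyond the ring and obeys
$\|\nabla\tilde\varphi\|_{\rm ring}\le Cm\|\nabla\varphi\|_{\rm cl}$.

On a metallic cluster use the Helmholtz decomposition $z=w+\nabla\varphi$, where $w$
is divergence-free with no flux through the boundary, and set $\Pi z=w$. Extended by
zero, $w$ lies in the range of $P_p$. The other part is
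\begin{equation}
1_{\rm cl}\nabla\varphi=\sqrt{\rho_1^p/\rho^p}\;\nabla\tilde\varphi
-\sqrt h\;1_{\rm ring}\nabla\tilde\varphi .
\end{equation}
On an insulating cluster write $z=\bm n\times(w+\nabla\varphi)$ instead, and set
$\Pi z=\bm n\times\nabla\varphi$. Now $\bm n\times w$, extended by zero, is curl-free
with zero mean, while
\begin{equation}
1_{\rm cl}\,\bm n\times\nabla\varphi=\sqrt{\rho^p/\rho_2^p}\;\bm n\times\nabla\tilde\varphi
-\sqrt h\;1_{\rm ring}\,\bm n\times\nabla\tilde\varphi .
\end{equation}
Each cell belongs to at most six rings, so the ring terms have total norm at most
$Cr^2\sqrt h\|z\|$. Apart from these terms, $\Pi z$ lies in the range of $P_p$, and
$z-\Pi z$ has the form $\bm E/\sqrt{\rho^p}$ with $\nabla\times\bm E=0$ and
$\av{\bm E}=0$. Fields of both kinds are orthogonal to $y_p$. This proves
Eq.~(\ref{local}).

\smallskip
{\em Step 2: rare events carry no weight.} For each point let $B$ be an event
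determined by the random variables in a box $\Omega$ of side $1/h$ around its cell.
If the probability of $B$ is smaller than every power of $h$, then so is
$\|1_Bz_n\|$, for each fixed $n$.

Indeed, compare two configurations that differ only in $\Omega$, and mark one of
them by a tilde. For either layer write $w=\sqrt\rho\,\bm J+\bm E/\sqrt\rho$, with
$Pw=\sqrt\rho\,\bm J$. The field
$\Delta=w-\sqrt{\tilde\rho}\,\bm J-\bm E/\sqrt{\tilde\rho}$ is supported in $\Omega$,
and $\tilde Pw=\sqrt{\tilde\rho}\,\bm J+\tilde P\Delta$. Consequently
\begin{equation}
\int|\tilde Pw-Pw|^2\,d^2r\le\frac Ch\int_\Omega\left(|w|^2+|Pw|^2\right)d^2r .
\end{equation}
The differences $\tilde K-K$ and $\sqrt{\tilde\rho}-\sqrt\rho$ also vanish outside
$\Omega$. By Eqs.~(\ref{y}) and (\ref{series}), $z_n$ is obtained from
$\sqrt{\rho^a/\rho_0^a}\,\hat{\bm x}$ by finitely many contractions, each of which is
$K$, $P_\alpha$ or $1-P_a$. Following this chain, we bound
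$\int_\Omega|\tilde z_n|^2$ by $C_n/h$ times the sum of the integrals
$\int_\Omega|\cdot|^2$ of the intermediate fields {\em without} tilde.

Let the tilde mark the actual configuration, and obtain the other one by resampling
$\Omega$ independently. The bound is then independent of $B$, and its mean is at most
a fixed power of $1/h$. Hence $\|1_Bz_n\|^2$ is at most the probability of $B$ times
that power.

\smallskip
{\em Step 3: noise.} Generate the passive layer as follows. Each cell belongs to a
set $\mathcal N$ with probability $1-|c|$. On $\mathcal N$ the signs $s_p$ are
independent and unbiased. Elsewhere $s_p=s_a$ if $c\ge0$, and $s_p=-s_a$ if $c<0$.
For $\epsilon\le1-|c|$, put each cell of $\mathcal N$ into a subset $\mathcal N'$
with probability $\epsilon/(1-|c|)$. Let $s_p'$ be $s_p$ with fresh signs on
$\mathcal N'$. The pairs $(s_a,s_p)$ and $(s_a,s_p')$ have the same distribution.
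Primes will mark quantities calculated for the second pair.

Let $\epsilon=h^b$ and $r=h^{-\gamma}$, with $b>\mu$ and $4b/3<\gamma<1/4$. We claim
that
\begin{equation}
\|1_{\mathcal L_r}\,z_n'\|\ \text{ is negligible}.
\label{noise}
\end{equation}
Note that $\mathcal L_r$ refers to $s_p$, while $z_n'$ refers to $s_p'$.

Let $\mathcal F$ denote all the random variables except the signs $s_p$ on
$\mathcal N'$. They determine $z_n'$, and given $\mathcal F$ the signs $s_p$ have a
product distribution. For a crossing event in $s_p$, the variance of its conditional
probability given $\mathcal F$ equals the covariance of the crossing events in $s_p$
and $s_p'$.

Choose $\gamma'$ with $4b/3<\gamma'<\gamma$. Around the cell of a given point place
$m$ square annuli of aspect ratio 2 that have no cells in common, with half-sides
between $h^{-\gamma'}$ and $r/3$. We can take $m$ proportional to $\ln(1/h)$. In each
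annulus, lengthwise crossings of four rectangles produce a circuit. Call the annulus
good if, for both components, all four crossings have conditional probability at
least $p_0/2$.

Since $b/\gamma'<3/4$, the third fact and Chebyshev's inequality show that each
annulus is bad with probability at most $\beta(h)$, where $\beta\to0$ as $h\to0$.
Different annuli are independent. The event $B$ that more than half of them are bad
thus has probability at most $(4\beta)^{m/2}$, which is smaller than every power of
$h$.

By the Harris inequality, a good annulus contains a circuit of a prescribed component
with conditional probability at least $p_1=(p_0/2)^4$. A circuit of the opposite
component confines the cluster of our point. Outside $B$, therefore,
${\rm Prob}(\mathcal L_r|\mathcal F)\le2(1-p_1)^{m/2}$, and
\begin{equation}
\|1_{\mathcal L_r}z_n'\|^2\le2(1-p_1)^{m/2}\|z_n'\|^2+\|1_Bz_n'\|^2 .
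\end{equation}
The first term is negligible, and so is the second by Step 2. This proves
Eq.~(\ref{noise}).

\smallskip
{\em Step 4: induction.} Call $z_n$ {\em stable} if $\|z_n-z_n'\|$ is negligible for
$\epsilon=h^b$ with every fixed $b>b_n$. Note that $b_0=\mu$ and
$b_{n+1}=\mu+8b_n/3$. The field $z_0=y_a$ does not depend on $s_p$, so it is stable.
Suppose that $z_n$ is stable and $b_n<3/16$. We show that $t_n$ is negligible and that
$z_{n+1}$ is stable.

Take any $\gamma$ with $4b_n/3<\gamma<1/4$, and put $r=h^{-\gamma}$. Apply stability
and Eq.~(\ref{noise}) with some $b$ between $b_n$ and $3\gamma/4$. It follows that
$\|1_{\mathcal L_r}z_n\|$ is negligible. Since $r^2\sqrt h$ is also negligible,
Eq.~(\ref{local}) shows that $t_n=(y_p,Kz_n)$ is negligible.

Next take a weaker noise, $\epsilon=h^b$ with $b>\mu+2\gamma$. Let $G$ be the set of
points outside $\mathcal L_r$ that have no cell of $\mathcal N'$ within distance $2r$.
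Given $s_a$, $s_p$ and $\mathcal N$, the last condition fails with probability at most
$Cr^2\epsilon/(1-|c|)$, which is negligible. Hence $z_n$ differs negligibly from
$1_Gz_n$. By stability, so does $z_n'$.

At points of $G$ we have $K'=K$, and the clusters of these points are the same in $s_p$
and $s_p'$. By Eq.~(\ref{local}), both $w=P_pKz_n$ and $w'=P_p'K'z_n'$ differ negligibly
from the same field $\Pi K1_Gz_n$. Finally, $P_a'=P_a$, so that
\begin{equation}
\|z_{n+1}-z_{n+1}'\|\le\|w-w'\|+2\|1_{\mathcal N'}w\|
\le\|w-w'\|+2\sqrt{\frac{\epsilon}{1-|c|}}\;\|w\| ,
\end{equation}
which is negligible. As $\gamma$ can be arbitrarily close to $4b_n/3$, this holds for
every $b>b_{n+1}$. The induction is complete.

We have shown that $|t_n|\le C\kappa^{2n+1}h^\eta$ for $n<N$. Bounding the remaining
terms by Eq.~(\ref{series}) gives the second inequality in Eq.~(\ref{decouple}). The
first follows by choosing $K=\kappa\chi_{11}$, for which $t_0=\kappa\theta/2$.

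\vspace{3mm}

\noindent{\em Applications.} The following three cases are considered to first order in
the drag. The error is always bounded as in Eq.~(\ref{main}).

\noindent{\em (i) Nearly identical electron layers.} The maximum of Ref.~\cite{AR} comes
from the metal-metal regions. By Eqs.~(\ref{main}) and (\ref{pm}), these contribute
$\theta\rD_{11}/(2\sqrt h)$, so $\theta$ is the fraction of the maximum that survives.
For the honeycomb, Eqs.~(\ref{bounds}) and (\ref{decouple}) give, as $h\to0$,
\begin{equation}
\theta\to1\quad\text{if}\quad 1-c\ll h^{1/2},\qquad\qquad
\theta\to0\quad\text{if}\quad 1-c\ge h^{\mu},\ \ \mu<\tfrac3{16}.
\label{window}
\end{equation}
For an activated insulator, $h\propto\exp(-\mathcal U/T)$. A finite fraction of the
maximum therefore survives only if the layers agree with {\em exponential} accuracy in
$\mathcal U/T$. Some enhancement does remain at fixed $0<c<1$. By Eq.~(\ref{bounds}),
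the metal-metal contribution at low temperature is at least $\rD_{11}(1+c)/(1-c)$ in
any mosaic.

\noindent{\em (ii) Independent layers.} If the two patterns are statistically
independent, with no common system of cells, then $M_{ij}$ factorizes. The mean currents
carried by the two components follow from $\av{\bm j}=\hat{\bm x}$ and
$\av{\rho\bm j}=\rho_0\hat{\bm x}$. For arbitrary concentrations and contrasts we get
\begin{equation}
\rDe=\sum_{ij}\rD_{ij}\,w_i^aw_j^p,\qquad
w_1^\alpha=1-w_2^\alpha=\frac{\rho_2^\alpha-\rho_0^\alpha}{\rho_2^\alpha-\rho_1^\alpha}.
\label{indep}
\end{equation}
At the MIT, $w_1=\sqrt{\rho_2}/(\sqrt{\rho_1}+\sqrt{\rho_2})$. If $\rD_{ij}$ does not
depend on $j$, this reduces to the result of Ref.~\cite{AR} for a homogeneous passive
layer. In general Eq.~(\ref{indep}) is a convex combination of the local values, so that
$\rDe$ cannot leave their range.

\noindent{\em (iii) Detuned gates.} Let both layers have the same $\rho_1,\rho_2$ and feel
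the same random potential $W(\bm r)$, whose statistics is symmetric under $W\to-W$. Shift
the gates in opposite directions, so that the active layer is metallic where $W<-W_0$ and
the passive layer where $W<W_0$, with $W_0\ge0$. There are three kinds of regions: 11, 21
and 22.

Duality combined with $W\to-W$ now exchanges the layers. It gives
$\rho_0^a\rho_0^p=\rho_1\rho_2$ and, as in Eq.~(\ref{dual}), $M_{22}=hM_{11}$.
Equation (\ref{hill}) supplies two more relations,
\begin{equation}
\rho_1M_{11}+\rho_2M_{21}+\rho_2M_{22}=\rho_0^a,\qquad
\rho_1M_{11}+\rho_1M_{21}+\rho_2M_{22}=\rho_0^p .
\end{equation}
In terms of the single-layer quantity $X=\rho_0^p/\rho_1$, the solution is
\begin{equation}
\rDe=\frac{1}{1-h}\left[\frac{\rD_{11}+h\rD_{22}}{2}\left(X-\frac1X\right)
+\rD_{21}\left(\frac1X-hX\right)\right].
\label{detuned}
\end{equation}
This holds for any detuning and any geometry. At $W_0=0$ we have $X=h^{-1/2}$ and recover
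the maximum of Ref.~\cite{AR}. If the metal of the passive layer conducts on its own, $X$
stays finite as $h\to0$, and the maximum saturates.

\vspace{3mm}

\noindent{\em Discussion.} Reference~\cite{AR} concluded that the drag near the MIT is
governed by the type of interlayer correlation. We find that its {\em degree} matters just
as much. The sum rule (\ref{sumrule}) makes this quantitative in measurable terms.
Together with convexity it gives $\theta\ge1-(1-c)(1+\lambda^2)\Lambda/(8\lambda)$, with
equality to first order in $1-c$. Since $1/\Lambda$ is the width of the single-layer
transition, the maximum starts to erode when the fraction of mismatched cells becomes
comparable to this width.

Let us state what has not been proved. Equation (\ref{main}) is first order in the drag,
with a controlled remainder, whereas Eqs.~(\ref{decouple}) and (\ref{limit}) hold to all
orders. The latter are established for the honeycomb, since they rely on results for
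critical percolation on the triangular lattice. Equation (\ref{window}) confines the
crossover exponent to the interval from $3/16$ to $1/2$ but does not determine it.
Percolation scaling suggests $\Lambda\sim h^{-1/2t}$, where $t\approx1.3$ is the
conductivity exponent, and hence the value $1/2t\approx0.38$. It also suggests that at
fixed $c$ the drag saturates at about $\rD_{11}(1-c)^{-t}$, in analogy with
Eq.~(\ref{detuned}). These two estimates are conjectures. What is proved is that the drag
cannot keep pace with the resistivity once the correlation is imperfect.

\begin{thebibliography}{99}

\bibitem{review} B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. {\bf 88}, 025003 (2016).

\bibitem{AR} V. M. Apalkov and M. E. Raikh, {\em Effective drag between strongly
inhomogeneous layers: exact results and applications}, arXiv:cond-mat/0404598.

\bibitem{dykhne} A. M. Dykhne, Zh. Eksp. Teor. Fiz. {\bf 59}, 110 (1970)
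[Sov. Phys. JETP {\bf 32}, 63 (1971)]; see also J. B. Keller, J. Math. Phys. {\bf 5},
548 (1964).

\bibitem{balagurov} B. Ya. Balagurov, Zh. Eksp. Teor. Fiz. {\bf 81}, 665 (1981)
[Sov. Phys. JETP {\bf 54}, 355 (1981)].

\bibitem{MS} M. Milgrom and S. Shtrikman, Phys. Rev. A {\bf 40}, 1568 (1989).

\bibitem{AAO} O. Agam, I. L. Aleiner, and D. Orgad, {\em New exact results for the
two-phase model with several conserved currents}, arXiv:1909.03421.

\bibitem{grabovsky} Y. Grabovsky, {\em Exact relations and links for two-dimensional
thermoelectric composites}, arXiv:2010.05051.

\bibitem{ho} D. Y. H. Ho, I. Yudhistira, B. Y.-K. Hu, and S. Adam, {\em Theory of Coulomb
drag in spatially inhomogeneous materials}, arXiv:1611.03089, Eq.~(20).

\bibitem{BKS} I. Benjamini, G. Kalai, and O. Schramm, Publ. Math. IH\'ES {\bf 90},
5 (1999).

\bibitem{GPS} C. Garban, G. Pete, and O. Schramm, Acta Math. {\bf 205}, 19 (2010),
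arXiv:0803.3750. The exponent $3/4$ rests on S. Smirnov and W. Werner, Math. Res. Lett.
{\bf 8}, 729 (2001).

\bibitem{book} G. W. Milton, {\em The Theory of Composites} (Cambridge University Press,
Cambridge, 2002).

\bibitem{rossignol} R. Rossignol, {\em Noise-stability and central limit theorems for
effective resistance of random electric networks}, arXiv:1206.3856.

\bibitem{milton85} G. W. Milton, Commun. Math. Phys. {\bf 99}, 463 (1985).

\bibitem{BR} B. Bollob\'as and O. Riordan, {\em Percolation} (Cambridge University Press,
Cambridge, 2006).

\bibitem{BP} A. Bourgeat and A. Piatnitski, Ann. Inst. H. Poincar\'e Probab. Statist.
{\bf 40}, 153 (2004).

\end{thebibliography}
\end{document}
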